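\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the central heat kernel estimate\\ on connected sums of parabolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grigor'yan, Ishiwata and Saloff-Coste proved that, on a connected sum of critical or subcritical parabolic manifolds, the heat kernel at a central point is comparable to $1/V_{\max}(\sqrt t)$. We give a short proof of this theorem. By the maximum principle, the normalized resolvent of the connected sum is comparable on each end to that of the corresponding summand. Integrating this relation and its square yields both bounds. The argument needs only the on-diagonal heat kernel at one point of each summand. As a further application, we obtain the estimate conjectured by the same authors for ends of arbitrary volume growth.
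\end{abstract}

\tableofcontents

\section{Introduction}

Let $p(t,x,y)$ be the heat kernel of a complete non-compact Riemannian manifold, and let $V(x,r)$ be the volume of the geodesic ball $B(x,r)$. Li and Yau \cite{LY} showed that non-negative Ricci curvature implies
\begin{equation}
p(t,x,y)\asymp \frac{C}{V(x,\sqrt t)}\exp\left(-c\frac{d^2(x,y)}{t}\right), \tag{$LY$}\label{LY}
\end{equation}
where the constants in the upper and lower bounds may differ. This estimate is in general lost when one forms a connected sum $M=M_1\#\cdots\#M_k$. Grigor'yan and Saloff-Coste \cite{GS-ends} reduced the study of the heat kernel of $M$ to quantities that depend on single ends and to one global quantity, the value $p(t,o,o)$ at a central point $o$. They estimated the latter for non-parabolic $M$.

The parabolic case was treated by Grigor'yan, Ishiwata and Saloff-Coste \cite{GIS}. Their main theorem says that, for critical or subcritical ends,
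\begin{equation}
p(t,o,o)\approx \frac{1}{V_{\max}(\sqrt t)}, \label{intro}
\end{equation}
where $V_{\max}$ is the largest of the volume functions of the ends. For instance, a half-cylinder glued to a plane has $p(t,o,o)\approx 1/t$. The proof, as well as its later refinement in \cite{GIS-P}, rests on the estimates of Dirichlet heat kernels in exterior domains \cite{GS-Dir} and of hitting probabilities and their time derivatives \cite{GS-hit}. The lower bound is then taken from \cite{CG}.

In this paper we prove (\ref{intro}) without any of these results. Let $u$ and $u_i$ be the resolvents of $M$ and $M_i$ with parameter $1/t$, applied to the indicators of the central parts and normalized to be of order $1$ there. On the $i$-th end they solve the same equation and have comparable boundary values, so they are comparable. Hence
\begin{equation}
\int_M u^q\approx\sum_{i=1}^k\int_{M_i}u_i^q,\qquad q=1,2. \label{idea}
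\end{equation}
The case $q=1$ determines the normalizing factor of $u$, and the case $q=2$ then determines $p(t,o,o)$.

The results are stated in Section \ref{S2}. Sections \ref{S3} and \ref{S4} contain the complete proof of (\ref{intro}). Section \ref{S5}, which is not needed for that proof, applies the same comparison to a conjecture from \cite{GIS-P}.

\medskip
\noindent\textsc{Notation.} We write $f\approx g$ if $cg\le f\le Cg$ in the indicated range. The positive constants $c,C$ may change from line to line. They may depend on the manifolds and on fixed compact sets, but never on time. The norm of $L^q$ is $\|\cdot\|_q$, and the inner product of $L^2$ is $(\cdot,\cdot)$.

\section{Statement of main results}\label{S2}

\subsection{Weighted manifolds}

A weighted manifold $(M,\mu)$ is a Riemannian manifold with a measure $d\mu=\sigma\,d\mathrm{vol}$, where $\sigma$ is smooth and positive. Its Laplacian is $\Delta=\sigma^{-1}\mathrm{div}(\sigma\nabla)$, and $p(t,x,y)$ is the kernel of $P_t=e^{t\Delta}$ with respect to $\mu$. All our manifolds are connected, geodesically complete, non-compact and of dimension $N$. We use the following textbook facts (see \cite{G}, and \cite{Moser,SC} for (F3)). Here $o$ is any fixed point.

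\begin{enumerate}
\item[(F1)] The heat kernel is smooth, positive and symmetric, and $P_t1\le 1$. The function $p(t,o,o)$ is non-increasing, and $p(t,o,o)\approx t^{-N/2}$ for $0<t\le 2$.

\item[(F2)] Let $W^1=\{\phi\in L^2:|\nabla\phi|\in L^2\}$. For $f\in L^2$ and $\lambda>0$, the function $u=\int_0^\infty e^{-\lambda s}P_sf\,ds$ lies in $W^1$, and
\[
\int_M\big(\langle\nabla u,\nabla\phi\rangle+\lambda u\phi\big)\,d\mu=\int_Mf\phi\,d\mu\qquad\text{for all }\phi\in W^1 .
\]

\item[(F3)] (Local Harnack inequality.) For each compact set $S$ there is a constant $C$ such that any positive solution of $\partial_su=\Delta u$ in $(0,\infty)\times M$ satisfies $u(s,x)\le Cu(s+\frac12,y)$ for $x,y\in S$ and $s\ge1$.

\item[(F4)] If $V(o,r)$ grows at most polynomially, then $M$ is stochastically complete, that is, $P_t1=1$.
\end{enumerate}

\subsection{Notion of connected sum}

We write $M=M_1\#\cdots\#M_k$ if the complement of a compact set $K\subset M$ is a disjoint union of open sets $E_1,\dots,E_k$, where $E_i$ is identified, as a weighted manifold, with the complement of a compact set $K_i\subset M_i$. Fix points $o\in K$ and $o_i\in K_i$. Objects on $M_i$ carry the index $i$. Put
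\[
V(r)=V(o,r),\qquad V_i(r)=V_i(o_i,r),\qquad V_{\max}(r)=\max_iV_i(r).
\]

For $x\in E_i$ we have $d(x,K)=d_i(x,K_i)$, since both equal the infimum of the lengths of paths in $E_i$ that start at $x$ and leave every compact subset of $E_i$. This has two consequences. First, after replacing $K$ and $K_i$ by their closed $1$-neighborhoods, we may and do assume that these sets have positive measure and that the identification extends to a neighborhood of $\overline{E_i}$. Second, $d(o,\cdot)-d_i(o_i,\cdot)$ is bounded on $E_i$. Hence, if each $V_i$ is doubling, that is, $V_i(2r)\le CV_i(r)$, then
\begin{equation}
V(r)\approx V_{\max}(r)\qquad\text{for all }r>0. \label{VV}
\end{equation}

Following \cite{GIS}, we call $M_i$ \emph{critical} if $V_i(r)\approx r^2$ for large $r$, and \emph{subcritical} if, for large $r$,
\begin{equation}
\int_1^r\frac{s\,ds}{V_i(s)}\le \frac{Cr^2}{V_i(r)}. \label{sub}
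\end{equation}

\subsection{On-diagonal estimates}

\begin{theorem}\label{main}
Let $M=M_1\#\cdots\#M_k$, where each $M_i$ is critical or subcritical and satisfies
\begin{equation}
p_i(t,o_i,o_i)\approx\frac1{V_i(\sqrt t)}\qquad\text{for }t\ge1. \label{diag}
\end{equation}
Then, for all $t>0$,
\begin{equation}
p(t,o,o)\approx\frac1{V_{\max}(\sqrt t)}\approx\frac1{V(\sqrt t)}. \label{ptoo}
\end{equation}
\end{theorem}

This contains \cite[Theorem 2.1]{GIS}. There each $M_i$ is assumed to satisfy (\ref{LY}), of which (\ref{diag}) is a special case, and also to be parabolic and to have relatively connected annuli, a condition denoted by $(RCA)$.

Let us indicate what is borrowed. The integrated resolvent, the use of the maximum principle on the ends, and the idea of bounding $p(t,o,o)$ by the derivative of the resolvent in the spectral parameter all come from \cite{GIS}, where the use of resolvents on connected sums is traced to Woess \cite{W}. In \cite{GIS,GIS-P} the resolvent and its derivative are estimated through two separate inequalities whose coefficients are Laplace transforms of exit probabilities. The new step here is to compare the resolvent directly with those of the complete manifolds $M_i$, and to read its derivative as a squared $L^2$ norm. The second inequality and all the exit probabilities then disappear, and the estimates come out two-sided.

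For diffusions on the line, the resulting formulas (\ref{glue}) have exact counterparts: the classical harmonic mean formula for the Green function and its derivative. Kasahara and Kotani \cite{KK} studied this formula by Tauberian methods. Resolvents of the summands also appear in the parametrix construction of \cite{HNS}, for ends that are products of a Euclidean space and a compact manifold.

\begin{remark}
The off-diagonal estimates \cite[Theorems 2.3--2.5]{GIS} are deduced in Section 5 of that paper from (\ref{ptoo}) and from \cite{GS-Dir,GS-hit,GS-ends}. We leave that deduction unchanged; it does use (\ref{LY}) and $(RCA)$.
\end{remark}

Our second result imposes no condition on the volume growth. Set
\[
h_i(r)=1+\left(\int_1^r\frac{s\,ds}{V_i(s)}\right)_+ .
\]

\begin{theorem}\label{general}
Let $M=M_1\#\cdots\#M_k$, where each $M_i$ satisfies {\rm(\ref{LY})}. Then, for all $t>0$,
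\begin{equation}
p(t,o,o)\approx F(t):=\frac{\min_ih_i^2(\sqrt t)}{\min_iV_i(\sqrt t)\,h_i^2(\sqrt t)}. \label{conj}
\end{equation}
\end{theorem}

With $(RCA)$ assumed on the parabolic ends, this is Conjecture 2.24 in the arXiv version of \cite{GIS-P}. Under that assumption it was known for non-parabolic $M$ \cite{GS-ends}, and for parabolic $M$ under regularity and domination conditions on the functions $V_i$ \cite[Theorem 2.21]{GIS-P}. Examples with oscillating volume functions, for which the lower bound was left open, are given in \cite{GIS-S}.

\section{Some auxiliary estimates}\label{S3}

In this section $M$ is any weighted manifold, $K\subset M$ is a compact set of positive measure, and $o\in K$. We abbreviate $p(s)=p(s,o,o)$. For $t\ge2$ consider the integrated resolvent
\[
\gamma=\int_0^\infty e^{-s/t}P_s1_K\,ds,
\]
which is a positive continuous function on $M$ depending on $t$, and the two numbers
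\[
a(t)=\int_1^\infty e^{-s/t}p(s)\,ds,\qquad b(t)=\int_1^\infty s\,e^{-s/t}p(s)\,ds .
\]

\begin{lemma}\label{L1}
The following holds for $t\ge2$.
\begin{enumerate}
\item[$(i)$] $\gamma\approx a(t)$ on any fixed compact set $S$.
\item[$(ii)$] $\|\gamma\|_2^2\approx b(t)$.
\item[$(iii)$] If $M$ is stochastically complete, then $\|\gamma\|_1=\mu(K)\,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $S\supset K$. Applying (F3) in each space variable and using the monotonicity of $p(s)$, we obtain, for $x,y\in S$ and $s\ge2$,
\[
c\,p(s)\le c\,p(s-1)\le p(s,x,y)\le Cp(s+1)\le Cp(s).
\]
By continuity and positivity, $p(s,x,y)\approx p(s)$ also for $1\le s\le2$. Thus
\begin{equation}
P_s1_K\approx p(s)\quad\text{on }S,\ \text{ for }s\ge1. \label{loc}
\end{equation}
Substitute this into the definition of $\gamma$ and into the identity
\begin{equation}
\|\gamma\|_2^2=\int_0^\infty\!\!\int_0^\infty e^{-(s+s')/t}(P_{s+s'}1_K,1_K)\,ds\,ds'
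=\int_0^\infty s\,e^{-s/t}(P_s1_K,1_K)\,ds. \label{L2norm}
\end{equation}
In both integrals the range $s\le1$ contributes a bounded non-negative amount, while $b(t)\ge a(t)\ge a(2)>0$. This proves $(i)$ and $(ii)$. Claim $(iii)$ follows from $\|P_s1_K\|_1=\int_KP_s1\,d\mu=\mu(K)$.
\end{proof}

\section{On-diagonal estimates at center}\label{S4}

\subsection{Integrated resolvent on connected sums}

Let $M=M_1\#\cdots\#M_k$. We attach $\gamma,a,b$ to $(M,K,o)$ and $\gamma_i,a_i,b_i$ to $(M_i,K_i,o_i)$, with the same $t\ge2$. The next lemma is the heart of the proof. It uses no assumption on heat kernels or volumes.

\begin{lemma}\label{key}
For all $t\ge2$,
\begin{equation}
\frac{\gamma}{a}\approx\frac{\gamma_i}{a_i}\qquad\text{on }E_i. \label{comp}
\end{equation}
If $M,M_1,\dots,M_k$ are stochastically complete, then
\begin{equation}
\frac1a\approx\sum_{i=1}^k\frac1{a_i}\qquad\text{and}\qquad\frac b{a^2}\approx\sum_{i=1}^k\frac{b_i}{a_i^2}. \label{glue}
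\end{equation}
\end{lemma}

\begin{proof}
Set $u=\gamma/a$ and $u_i=\gamma_i/a_i$. By Lemma \ref{L1}$(i)$, $u\approx1$ on $K$ and $u_i\approx1$ on $K_i$. In particular, $u<Cu_i$ on $\partial E_i$ with $C$ independent of $t$. The function $\phi=(u-Cu_i)_+$ on $E_i$ vanishes near $\partial E_i$, so its extension by zero belongs to $W^1$ both on $M$ and on $M_i$. Use it as a test function in (F2) for $u$ and for $Cu_i$, and subtract. Since $\phi=0$ on $K$ and on $K_i$, we get
\[
\int_{E_i}\left(|\nabla\phi|^2+\frac{\phi^2}{t}\right)d\mu=0.
\]
Hence $u\le Cu_i$ on $E_i$. Interchanging $u$ and $u_i$ completes the proof of (\ref{comp}).

It follows that, for $q=1,2$,
\[
\int_Mu^q\,d\mu\approx1+\sum_{i=1}^k\int_{E_i}u_i^q\,d\mu_i\approx\sum_{i=1}^k\int_{M_i}u_i^q\,d\mu_i .
\]
By Lemma \ref{L1}$(iii)$ and $(ii)$, these are the two relations in (\ref{glue}).
\end{proof}

It remains to compute $a_i$ and $b_i$. Put
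\[
v_i(t)=V_i(\sqrt t),\qquad v(t)=\max_iv_i(t),\qquad H_i(t)=\int_1^t\frac{ds}{v_i(s)} .
\]
Restricting the last integral to $[t/2,t]$, we see that
\begin{equation}
H_i(t)\ge\frac{t}{2v_i(t)}\qquad\text{for }t\ge2. \label{Hlow}
\end{equation}

\begin{lemma}\label{L3}
Let $M_i$ satisfy {\rm(\ref{diag})}, and let $t\ge2$.
\begin{enumerate}
\item[$(i)$] If $M_i$ is critical, then $a_i\approx\log t$ and $b_i\approx t$.
\item[$(ii)$] If $M_i$ is subcritical, then $a_i\approx t/v_i(t)$, $b_i\approx t^2/v_i(t)$, and $v_i(t)\le Ct^{1-\delta}$ for some $\delta>0$.
\end{enumerate}
In both cases $v_i(At)\le CAv_i(t)$ for all $A\ge1$, with $C$ independent of $A$.
\end{lemma}

\begin{proof}
In the critical case $v_i(s)\approx s$ and $p_i(s)\approx1/s$ for $s\ge1$, and all the claims are immediate.

In the subcritical case, (\ref{sub}) and (\ref{Hlow}) give $H_i(t)\approx t/v_i(t)$. For $j=0,1$ we have
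\begin{equation}
\frac{t^{j+1}}{4e\,v_i(t)}\le\int_1^\infty\frac{s^je^{-s/t}}{v_i(s)}\,ds\le t^jH_i(t)+\frac{t^{j+1}}{v_i(t)}, \label{split}
\end{equation}
by restricting the integral to $[t/2,t]$ and by splitting it at $s=t$, respectively. This gives the estimates of $a_i$ and $b_i$. Next, $tH_i'(t)=t/v_i(t)\ge\delta H_i(t)$ for some $\delta>0$, so that $H_i(t)\ge ct^\delta$ and $v_i(t)\le Ct^{1-\delta}$ (this is also observed in \cite{GIS-P}). The last claim holds because $v_i(t)/t\approx1/H_i(t)$ and $H_i$ is increasing.
\end{proof}

\subsection{Proof of Theorem \ref{main}: Upper bound}

By Lemma \ref{L3}, each $V_i$ is doubling and grows at most quadratically. Hence (\ref{VV}) holds, and by (F4) all our manifolds are stochastically complete. For $t\le2$ all the terms in (\ref{ptoo}) are comparable to $t^{-N/2}$, so let $t\ge2$. We claim that
\begin{equation}
b(t)\approx\frac{t^2}{v(t)}. \label{b}
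\end{equation}
By Lemma \ref{L3}, the terms of the two sums in (\ref{glue}) have the following orders:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
 & 1/a_i & b_i/a_i^2\\ \hline
M_i\text{ subcritical} & v_i(t)/t & v_i(t)\\
M_i\text{ critical} & 1/\log t & t/\log^2t
\end{array}
\]
If all the ends are subcritical, then $a\approx t/v(t)$ and $b\approx a^2v(t)$, which is (\ref{b}). If some end is critical, then $v(t)\approx t$, and that end dominates both sums because the subcritical ends satisfy $v_i(t)\le Ct^{1-\delta}$. Hence $a\approx\log t$ and $b\approx a^2t/\log^2t\approx t$, which is again (\ref{b}).

Since $p(s)$ is non-increasing,
\[
b(t)\ge p(t)\int_{t/2}^ts\,e^{-s/t}ds\ge\frac{t^2}{4e}\,p(t).
\]
Together with (\ref{b}), this yields $p(t)\le C/v(t)$.

\subsection{Proof of Theorem \ref{main}: Lower bound}

We use a standard Tauberian argument for monotone functions. By (\ref{b}) and the last claim of Lemma \ref{L3}, $b(At)\ge cA\,b(t)$ for all $A\ge1$ and $t\ge2$. Fix $A\ge1$ so that $cA\ge4$. Splitting the integral $b(At)$ at $s=t$, we obtain
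\[
4b(t)\le b(At)\le\int_1^ts\,p(s)\,ds+p(t)\int_t^\infty s\,e^{-s/(At)}ds\le e\,b(t)+A^2t^2p(t).
\]
As $4-e>1$, it follows that $p(t)\ge b(t)/(At)^2\ge c/v(t)$. Theorem \ref{main} is proved. \qed

\section{Ends with arbitrary volume growth}\label{S5}

In this section we prove Theorem \ref{general}. Recall that (\ref{LY}) implies $V_i(x,2r)\le CV_i(x,r)$ for all $x$ and $r$ (see \cite{SC}). Hence the volumes grow at most polynomially, and (\ref{glue}) applies. By (F1) and continuity, it suffices to consider large $t$.

By (\ref{diag}), (\ref{Hlow}) and the right-hand inequality in (\ref{split}), which holds for any volume function, $a_i\le CH_i(t)$. The opposite inequality is obvious, so $a_i\approx H_i(t)\approx h_i(\sqrt t)$. By (\ref{glue}), $a\approx\min_ia_i$, whence
\begin{equation}
F(t)\approx\sum_{i=1}^k\frac{w_i^2}{v_i(t)},\qquad\text{where }w_i=\frac{a(t)}{a_i(t)}. \label{Fw}
\end{equation}
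By (\ref{Hlow}), $H_i(3t)\le H_i(t)+2t/v_i(t)\le5H_i(t)$. Together with the doubling of $v_i$, this shows that $F(t)\le DF(3t)$ for some constant $D$.

When the volume grows fast, $b(t)$ is dominated by small times and no longer determines $p(t)$. We therefore replace $\gamma$ by $f=t^{-1}P_t\gamma$. As in (\ref{L2norm}), for $\tau\ge1$,
\[
\|P_\tau\gamma\|_2^2=\int_0^\infty s\,e^{-s/t}(P_{s+2\tau}1_K,1_K)\,ds .
\]
By (\ref{loc}) and monotonicity it follows that
\begin{equation}
c\,p(t+2\tau)\le\|t^{-1}P_\tau\gamma\|_2^2\le Cp(2\tau), \label{smooth}
\end{equation}
and the same holds on each $M_i$. The definition of $\gamma$ gives $P_t\gamma\le e\gamma$, and the spectral theorem gives $\|\nabla P_{t/2}g\|_2^2\le t^{-1}\|g\|_2^2$ for $g\in L^2$. Thus
\begin{equation}
0\le f\le\frac{e\gamma}{t},\qquad c\,p(3t)\le\|f\|_2^2\le Cp(t),\qquad\|\nabla f\|_2^2\le\frac{Cp(t)}t. \label{f}
\end{equation}

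\subsection{Proof of Theorem \ref{general}: Upper bound}

We transplant $f$ to the summands and apply there a version of Nash's argument \cite{Nash}. Fix a connected precompact open set $U\supset K$ with smooth boundary, and a function $\eta\in C_0^\infty(U)$ with $0\le\eta\le1$ and $\eta=1$ near $K$. Let $m$ be the mean of $f$ over $U$. Define $f_i\in W^1(M_i)$ by
\[
f_i=f+\eta(m-f)\ \text{ on }E_i,\qquad f_i=m\ \text{ on }K_i .
\]
The Poincar\'e inequality $\int_U(f-m)^2d\mu\le C\|\nabla f\|_2^2$ in the fixed domain $U$ gives
\begin{equation}
\|\nabla f_i\|_2\le C\|\nabla f\|_2,\qquad\|f\|_2^2\le C\|\nabla f\|_2^2+C\sum_{i=1}^k\|f_i\|_2^2. \label{trans}
\end{equation}
By (\ref{f}) and Lemma \ref{L1}$(i)$ we have $m\le Ca/t$, so (\ref{comp}) and Lemma \ref{L1}$(i)$ imply $0\le f_i\le Cw_i\gamma_i/t$ on all of $M_i$. Let $P^i_s$ be the heat semigroup of $M_i$, and let $1\le s\le t$. By (\ref{smooth}) on $M_i$ and by the spectral theorem, respectively,
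\[
\|P_s^if_i\|_2^2\le\frac{Cw_i^2}{v_i(s)},\qquad\|f_i-P_s^if_i\|_2^2\le s\|\nabla f_i\|_2^2 .
\]
Combining these bounds with (\ref{f}) and (\ref{trans}), we obtain
\[
p(3t)\le C_0\frac st\,p(t)+C\sum_{i=1}^k\frac{w_i^2}{v_i(s)},
\]
with constants independent of $s$ and $t$. Take $s=\varepsilon t$, where $\varepsilon=\min\{1,(2C_0D)^{-1}\}$. By doubling and (\ref{Fw}), the last sum is at most $CF(t)$. Hence the ratio $Q(t)=p(t)/F(t)$ satisfies
\[
Q(3t)\le\tfrac12Q(t)+C\qquad\text{for }t\ge t_0:=2/\varepsilon .
\]
Since $Q$ is bounded on $[t_0,3t_0]$, it is bounded on $[t_0,\infty)$.

\subsection{Proof of Theorem \ref{general}: Lower bound}

Fix $i$ and consider a ball $B=B_i(z,\sqrt t)$ with $d_i(o_i,z)=2\sqrt t$. For large $t$ we have $\overline B\subset E_i$. By (\ref{LY}) and doubling, $p_i(s,x,y)\approx1/v_i(t)$ for $t\le s\le2t$ and $x,y\in B\cup K_i$. In particular, $\gamma_i\ge ct/v_i(t)$ on $B$, and (\ref{comp}) gives
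\begin{equation}
\gamma\ge\frac{c\,w_it}{v_i(t)}\qquad\text{on }B. \label{onB}
\end{equation}

Let $\phi\ge0$ be the first Dirichlet eigenfunction of $B$, extended by zero. Its eigenvalue is at most $C/t$, as one sees from the test function $(\sqrt t-d_i(z,\cdot))_+$ and doubling. The Dirichlet heat kernel of $B$ is bounded by the heat kernels of both $M$ and $M_i$, so
\[
\phi\le CP_t\phi\qquad\text{and}\qquad\phi\le CP_t^i\phi .
\]
The second inequality gives $\sup\phi\le C\|\phi\|_1/v_i(t)$, whence $\|\phi\|_2^2\le C\|\phi\|_1^2/v_i(t)$. Using (\ref{onB}), the first inequality and (\ref{f}), we find
\[
\frac{c\,w_i}{v_i(t)}\|\phi\|_1\le\frac{(\gamma,\phi)}t\le\frac{C(\gamma,P_t\phi)}t=C(f,\phi)\le C\sqrt{\frac{p(t)}{v_i(t)}}\,\|\phi\|_1 .
\]
Thus $p(t)\ge cw_i^2/v_i(t)$ for every $i$. In view of (\ref{Fw}), Theorem \ref{general} is proved. \qed

\end{document}
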